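# Kaluza-Klein Dark Matter After the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kaluza-Klein photon of split universal extra dimensions was proposed as a leptophilic thermal relic of mass 900 GeV. We sum its tree-level annihilation amplitude over the whole fermion tower and prove a sharp upper bound, valid for every bulk mass profile and all non-negative localized kinetic terms. The bound involves only the five-dimensional gauge coupling and mass ratios, so the relic density constrains this coupling rather than the size of the extra dimension. If annihilation into light fermions sets the abundance, fermion profiles cannot raise the dark matter mass above 0.91 TeV, and boundary terms cannot raise it above 1.8 TeV. A hypercharge kinetic term at the middle point removes these ceilings. We solve such a model in closed form and find a thermal Kaluza-Klein photon from 7 TeV up to about 15 TeV, with a hadronic branching ratio below 0.2%, within the LEP and LHC dilepton limits. It does not explain the cosmic positron excess.

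## I. Introduction

The abundance of dark matter is accurately known, but its identity is not. Thermal freeze-out is an economical explanation, since it needs only a stable particle with an annihilation cross section of about a picobarn. Universal extra dimensions (UED) [1] supply such a particle: the first Kaluza-Klein (KK) mode $B_1$ of the hypercharge boson, protected by KK parity [2].

In split-UED [3], kink masses lift the KK quarks and make $B_1$ annihilate mainly into leptons. Chen, Nojiri, Park and Shu [4] argued that a 900 GeV $B_1$ then has the observed abundance and satisfies the bounds on contact interactions. With a boost factor, it also fitted the PAMELA and Fermi-LAT electron data.

The TeV region has since become difficult. Bulk masses couple the even KK bosons to light fermions and are strongly constrained [5]. Boundary kinetic terms enlarge the parameter space [6]. The largest thermal mass we know of in this class is 2.4 TeV, found for an electroweak KK boson [7]. The LHC excludes the thermal region of minimal UED [8]. Proposed remedies include a low reheating temperature [9] and a graviton portal in a sixth dimension [10].

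Here we keep one flat extra dimension, the standard model fields and the standard cosmology, and obtain three results. First, we prove an optimal bound on the annihilation rate for arbitrary profiles, whereas Refs. [4–7] study families with a few parameters. Second, the bound shows what holds the mass near a TeV, and one additional operator takes it to 7–15 TeV. Third, we sum the contact interactions exactly and compare them with present limits. The bound and the closed formulas are exact at tree level. The freeze-out corrections and the upper end of the mass range are estimates.

Several ingredients are known. Localized kinetic terms change the relation between the 4D and 5D couplings [11]. A term at the middle point appears in the warped model of Ref. [12], whose authors noted that it affects only even modes and then took it to be small or zero. In four dimensions, strong couplings and an exchange symmetry give heavy $SU(2)$ triplet vector dark matter [13]. We have not found the bound, or the heavy KK photon described here, in the literature.

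Section II introduces the model and treats the relic abundance and the constraints on the splitting. Section III discusses cosmic rays, and Sec. IV concludes. Derivations are in the Appendix.

## II. Split-UED with localized kinetic terms

The extra dimension is $-L\le y\le L$, with $L=\pi R/2$, and KK parity is $y\to-y$. The bulk hypercharge action is normalized as $-B_{MN}B^{MN}/4g_5^2$. Each fermion multiplet $f$ has a piecewise continuous bulk mass $m_5(y)$, odd in $y$ and otherwise arbitrary. We consider

$$
S=S_{\rm split\text{-}UED}+\int d^4x\,dy\Big[-\frac{\rho(y)}{4g_5^2}B_{\mu\nu}B^{\mu\nu}+\sum_f\rho_f(y)\,\bar\Psi_f^+ i\gamma^\mu D_\mu\Psi_f^+\Big].\tag{1}
$$

Here $\Psi_f^+$ is the chirality that contains the zero mode. The functions $\rho$ and $\rho_f$ are even, continuous and non-negative. Delta functions are understood as limits of narrow profiles, with full weight at the boundaries. Electroweak breaking is neglected in the annihilation amplitudes.

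The gauge modes obey

$$
-\chi_n''=M_n^2(1+\rho)\chi_n,\qquad \chi_n'(\pm L)=0,\qquad \int_{-L}^L(1+\rho)\chi_m\chi_n\,dy=g_5^2\delta_{mn}.\tag{2}
$$

In this normalization the wave functions are the couplings. The zero mode is $\chi_0=g'$, and therefore

$$
g_5^2=g'^2\Big(2L+\int\rho\,dy\Big).\tag{3}
$$

We write $\chi\equiv\chi_1$ and $M\equiv M_1$ for the KK photon, and use $g'=0.36$.

A fermion zero mode $f_0\propto\exp(-\int_0^y m_5)$ defines a probability density $P_f=(1+\rho_f)f_0^2$. We denote averages over it by $\langle\cdots\rangle_f$. The KK fermions have masses $m_n$ and wave functions $f_0u_n$, with $\langle u_mu_n\rangle_f=\delta_{mn}$.

### A. Relic abundance of the Kaluza-Klein photon

Every odd KK fermion contributes to $B_1B_1\to f\bar f$. At threshold,

$$
\sigma v=\sum_f\frac{N_fY_f^4\,a_f^2}{18\pi M^2},\qquad 
a_f=\sum_{n\ \rm odd}\frac{2M^2}{M^2+m_n^2}\,\langle\chi u_n\rangle_f^2 ,\tag{4}
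$$

where $Y_f$ is the hypercharge and $N_f$ counts colour and isospin components. Minimal UED has $a_f=g'^2$ and $\sum_fN_fY_f^4=95/18$, which reproduces the known rate [2].

Let $x_f=m_1/M$ be the splitting of the lightest odd mode of $f$. Our main result is that, **for all $m_5$, $\rho$ and $\rho_f$ as above,**

$$
a_f\le\frac{g_5^2M}{\pi}F(x_f),\qquad F(x)=\frac{2}{x(1+x^2)} .\tag{5}
$$

For each $x\ge1$ there are profiles that give equality. The proof is in part 3 of the Appendix.

The dark matter mass cancels when Eq. (5) is inserted in Eq. (4):

$$
\sigma v\le\frac{g_5^4}{18\pi^3}\,\mathcal S,\qquad \mathcal S=\sum_fN_fY_f^4F(x_f)^2\le\frac{95}{18}.\tag{6}
$$

The last step uses $x_f\ge1$, which holds when $B_1$ is the lightest odd particle.

Suppose now that these channels set the abundance, so that coannihilation is unimportant, as assumed in Ref. [4]. (A flat bulk Higgs would add a few per cent to the rate.) The required cross section is nearly independent of mass [14],

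$$
\sigma v\simeq2.2\times10^{-26}\ {\rm cm^3\,s^{-1}}=1.88\times10^{-9}\ {\rm GeV^{-2}},\tag{7}
$$

and Eq. (6) becomes

$$
1/g_5^2\le0.975\,\sqrt{\mathcal S}\ {\rm TeV}\le2.24\ {\rm TeV}.\tag{8}
$$

A limit on $M$ arises only when $g_5$ is tied to $R$. We distinguish three cases.

*No localized gauge terms.* Equation (3) gives $g_5^2M=\pi g'^2$. For every fermion profile,

$$
M\le0.397\sqrt{\mathcal S}\ {\rm TeV}\le0.91\ {\rm TeV}.\tag{9}
$$

The 900 GeV of Ref. [4] is thus the value for an unsplit spectrum. With their choice $x_q=3$ one has $\mathcal S\le3.39$ and $M\le0.73$ TeV. Their ratio $e:\mu:\tau=0.3:1:0.3$ gives $\mathcal S\le1.6\times\frac{17}{16}+\frac3{16}+0.01$, and hence $M\le0.55$ TeV. This downward trend was seen numerically for kink masses [5, 6]. Equation (9) shows that no other profile can reverse it.

*Gauge terms at the boundaries only.* Here $a_f\le2g'^2$ for all fermion profiles (Appendix, part 4), so $M$ is at most twice as large, about 1.8 TeV. The 2.4 TeV of Ref. [7] concerns a different setting, with the $SU(2)$ KK bosons taking part in freeze-out.

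*A gauge term at the middle point.* Add $r_0\delta(y)$ to $\rho$. This respects KK parity, and the kink already singles out $y=0$. Since $\chi(0)=0$, Eq. (2) leaves $M$ and $\chi$ unchanged at fixed $g_5$ and $L$. The rate (4) is therefore unchanged as well. One can choose $g_5$ to give the abundance, $L$ to give the desired mass, and finally $r_0$ to give the measured $g'$. At tree level there is no ceiling on $M$.

### B. A heavy Kaluza-Klein photon

For an explicit model we take

$$
\rho=r_0\delta(y)+r\,[\delta(y-L)+\delta(y+L)],\qquad\rho_f=0 .\tag{10}
$$

The $SU(2)$ and $SU(3)$ fields have no localized terms, and all leptons are flat. The quarks share one kink mass $\mu$, with $f_0\propto e^{-\mu|y|}$ and $5\le\mu L\le10$. The Higgs doublet sits at $y=0$. All profiles are flavour universal.

The boundary term makes $B_1$ the lightest odd state, as in Ref. [6]. With $\theta=ML$, the mass condition is $\cot\theta=rM$. The lepton tower sums to

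$$
a_\ell=g_5^2M\,\frac{\theta-\sin2\theta+\cos^2\theta\,\tanh\theta}{\theta\,(2\theta+\sin2\theta)} .\tag{11}
$$

We choose $\theta=2\pi/5$, that is, $r/L=0.259$. The first KK leptons, weak bosons and gluons then have mass $1/R=1.25M$. Equation (11) gives $a_\ell=0.1925\,g_5^2M$, which is 97% of the maximum allowed by Eq. (5).

All KK quarks are heavier than $\mu\ge3.97M$. The sums $\sum N_fY_f^4$ are $27/8$ for leptons and $137/72$ for quarks, so Eq. (5) gives

$$
\frac{\sigma v(q\bar q)}{\sigma v({\rm leptons})}\le\frac{137}{243}\left(\frac{F(3.97)}{0.1925\,\pi}\right)^2\simeq1.4\times10^{-3}.\tag{12}
$$

There is no tree-level annihilation into Higgs bosons, because $\chi(0)=0$. Final states with a KK fermion are closed at threshold, since the lightest even KK fermion has mass $2.5M$.

Equations (3), (4) and (7) now yield

$$
\frac1{g_5^2}=1.08\ {\rm TeV},\qquad M=\Big(0.444+0.176\,\frac{r_0}{L}\Big)\ {\rm TeV}.\tag{13}
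$$

The required values of $r_0/L$ are listed in Table I. They are an input, much larger than a loop-induced term. They mean that most of $1/g'^2$ comes from the middle point, with $r_0/g_5^2\approx7$. No resonance or mass degeneracy is involved.

We next estimate the corrections to Eq. (7). The states at $1.25M$ have 69 degrees of freedom. At $M/T\simeq27$ their equilibrium number relative to $B_1$ is

$$
\tfrac{69}{3}\,(1.25)^{3/2}e^{-27/4}\simeq0.04 .
$$

Decays keep them in equilibrium. The slowest is the KK gluon decay to $B_1q\bar q$. Dimensional analysis gives

$$
\Gamma\sim g_s^2g_5^2M\,\Big(\frac M\mu\Big)^8\frac{(M/4)^5}{60\pi^3M^4}\gtrsim10^{-10}\ {\rm GeV},
$$

compared with a Hubble rate below $10^{-12}$ GeV. We therefore expect coannihilation [15] and velocity corrections to change the effective rate by about 10%. That would shift $g_5^2$ by about 5% and would leave $M$ free.

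What limits $M$ is perturbativity. At Euclidean momentum $p$, the bulk leptons, with $\sum N_fY_f^2=9/2$, give the one-loop correction

$$
\delta\Big(\frac1{g_5^2}\Big)=\frac92\,\frac{8\,\Gamma(-\frac12)}{(4\pi)^{5/2}}\;p\int_0^1[z(1-z)]^{3/2}dz=-\frac{27\,p}{512\pi}.\tag{14}
$$

This equals the tree term in magnitude at $\Lambda_*\simeq65$ TeV. We stop at $M=15$ TeV, where $M/\Lambda_*\simeq0.23$. This end point is a convention about the acceptable size of loop corrections, which we have not computed.

### C. Splitting quarks from leptons

The even hypercharge modes generate the contact interactions

$$
\mathcal L_{\rm eff}=-\frac12\sum_{f,f'}C_{ff'}Y_fY_{f'}(\bar f\gamma_\mu f)(\bar f'\gamma^\mu f'),\qquad 
C_{ff'}=\sum_{n\ge1}\frac{\langle\chi_n\rangle_f\langle\chi_n\rangle_{f'}}{M_n^2}.\tag{15}
$$

Define $P_B=g'^2(1+\rho)/g_5^2$ and the tails $T_i(y)=2\int_y^LP_i$ for $i=f,B$. For arbitrary profiles the sum is

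$$
C_{ff'}=\frac{g_5^2}{2}\int_0^L(T_f-T_B)(T_{f'}-T_B)\,dy .\tag{16}
$$

For our model put $t=1-y/L$, $\hat r=r/L$, $\eta=1/(2\mu L)$ and $\kappa=2Lg'^2/g_5^2=0.353\ {\rm TeV}/M$. Then $T_\ell=t$, $T_B=\kappa(t+\hat r)$ and, up to terms of order $e^{-2\mu L}$, $T_q=e^{-2\mu y}$. Integration gives

$$
C_{\ell\ell}=\frac{g_5^2L}{2}\Big[\tfrac13-2\kappa I_1+\kappa^2I_2\Big],
$$

$$
C_{q\ell}=\frac{g_5^2L}{2}\Big[(1-\kappa)(\eta-\eta^2)-\kappa\hat r\eta-\kappa I_1+\kappa^2I_2\Big],\tag{17}
$$

where $I_1=\frac13+\frac{\hat r}2$ and $I_2=\frac13+\hat r+\hat r^2$. The prefactor is $0.580/(M\cdot{\rm TeV})$. Thus the contact interactions fall as $1/M$ at large mass, while the annihilation rate stays fixed.

The vector hypercharge of a charged lepton is $-3/4$, so the vector contact scale is given by $4\pi/\Lambda_{VV}^2=\frac9{16}C_{\ell\ell}$. The axial-axial term is nine times smaller. LEP requires $\Lambda_{VV}>24.6$ TeV for universal leptons [16].

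The quark-lepton operators have exactly the form produced by the oblique parameter $\mathcal Y$ [17], with $\mathcal Y=m_W^2C_{q\ell}/g'^2$. The $SU(2)$ tower does not contribute to them, because its massive modes are orthogonal to the flat lepton profile. From high-mass dileptons, CMS finds $-3.9\times10^{-4}<\mathcal Y<3.5\times10^{-4}$ at 95% CL [18]. Table I shows that both limits are satisfied.

| $M$ (TeV) | $1/R$ (TeV) | $r_0/L$ | $M/\Lambda_*$ | $\Lambda_{VV}$ (TeV) | $10^4\mathcal Y$, $\mu L=5$ | $10^4\mathcal Y$, $\mu L=10$ |
|---|---|---|---|---|---|---|
| 7 | 8.75 | 37 | 0.11 | 31 | 2.6 | 0.9 |
| 10 | 12.5 | 54 | 0.16 | 36 | 2.0 | 0.9 |
| 15 | 18.75 | 83 | 0.23 | 43 | 1.5 | 0.7 |

*Table I. Thermal points from Eqs. (13), (14) and (17). Where $\mu\gtrsim\Lambda_*$, the quarks are effectively confined to the middle point and $\mathcal Y$ is sensitive to the cutoff.*

The eigenvalues of Eq. (2) are ordered, so every even KK boson is heavier than $M$. For $M\ge7$ TeV these bosons lie beyond the range of the latest CMS dilepton resonance search, which extends to 7 TeV and excludes a sequential $Z'$ below 5.9 TeV [19]. This is why we start at 7 TeV. Mixing through the Higgs changes electroweak observables at relative order $m_Z^2R^2\sim10^{-4}$. We have compared with published limits one at a time and have not made a global fit.

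Nuclear scattering is also suppressed. Higgs exchange is absent at tree level. KK quark exchange is controlled by $\sum_n\langle\chi u_n\rangle_q^2/(m_n^2-M^2)$, which by Eq. (A7) is at most

$$
\frac{g_5^2}{\pi Mx_q(x_q^2-1)}<10^{-3}\ {\rm TeV^{-2}} .
$$

For an ordinary 1 TeV KK photon with 20% splitting, the same quantity is $0.3\ {\rm TeV^{-2}}$.

## III. Cosmic rays from KK dark matter

Each charged lepton flavour has branching ratio $17/54$, and the neutrinos together have $1/18$. The annihilation is $s$-wave, so Eq. (7) also gives the rate today. We use no boost factor.

### A. Electrons and positrons

The annihilation rate per unit volume scales as $\sigma v/M^2$. For $M\ge7$ TeV it is at least 60 times smaller than for an unboosted thermal relic of 900 GeV. The fit of Ref. [4] to the positron excess is therefore not retained, and in this model the excess must have another origin.

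The small rate also keeps the model consistent with the microwave background. Planck requires $f_{\rm eff}\,\sigma v/M<3.2\times10^{-28}\ {\rm cm^3\,s^{-1}\,GeV^{-1}}$ [20]. Even with energy deposition efficiency $f_{\rm eff}=1$, our value is a hundred times smaller.

### B. Gamma rays

The photon spectrum from tau decay depends, to good accuracy, only on $E/M$. The bump found near 300 GeV in Ref. [4] thus moves to $E\approx M/3$, between about 2 and 5 TeV. At fixed $E/M$ its height in $E^2dJ/dE$ scales as $\sigma v_{\tau\tau}/M$.

Our rate is $\sigma v_{\tau\tau}=6.9\times10^{-27}\ {\rm cm^3\,s^{-1}}$. The H.E.S.S. Galactic Centre limit for an Einasto halo reaches $1.2\times10^{-26}\ {\rm cm^3\,s^{-1}}$ at a mass of 0.7 TeV and is weaker at the masses considered here [21].

## IV. Conclusion

The tree-level annihilation of the KK photon obeys the sharp bound (5) for all bulk masses and all non-negative localized kinetic terms. When annihilation into light fermions sets the abundance, the relic density requires $1/g_5^2\le2.24$ TeV. The familiar TeV ceiling on the mass comes from the further assumption that the gauge kinetic term is uniform in the interior of the interval.

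With a term at the middle point, split-UED has a leptophilic thermal KK photon from 7 TeV up to roughly 15 TeV. This compares with 0.9 TeV in Ref. [4] and 2.4 TeV in Ref. [7]. The price is one large localized coefficient and the loss of the dark matter interpretation of the positron excess.

The most direct test is leptonic. The model predicts $\Lambda_{VV}\simeq31$–$43$ TeV, within a factor of two of the LEP limit. A measurement of $e^+e^-\to\ell^+\ell^-$ with about three times the LEP sensitivity to the contact coefficient would reach the whole range.

## Appendix: KK decomposition and tower sums

### 1. Fermion modes

Let $f_n^\pm$ be the wave functions of the two chiralities, with the sign of $m_5$ defined as in Sec. II. Equation (1) gives

$$
(\partial_y+m_5)f_n^+=m_nf_n^-,\qquad(-\partial_y+m_5)f_n^-=m_n(1+\rho_f)f_n^+,\qquad f_n^-(\pm L)=0 .
$$

Substituting $f_n^+=f_0u_n$, with $f_0'=-m_5f_0$, we obtain

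$$
-(f_0^2u_n')'=m_n^2P_fu_n,\qquad u_n'(\pm L)=0 .\tag{A1}
$$

This is a regular Sturm-Liouville problem, so the $u_n$ are complete. The $B_1$ vertex between the zero mode and level $n$ is $Y_f\langle\chi u_n\rangle_f$. It vanishes for even $n$, and completeness gives

$$
\sum_{n\ \rm odd}\langle\chi u_n\rangle_f^2=\langle\chi^2\rangle_f .\tag{A2}
$$

For the quark kink, $m_n^2=\mu^2+k_n^2$. The odd modes satisfy $k_n\cot k_nL=-\mu$, and the massive even modes satisfy $\sin k_nL=0$. For $\mu>0$ neither condition has an imaginary solution, so $m_n>\mu$.

### 2. Threshold amplitude

Both bosons have momentum $(M,\mathbf 0)$, and the fermions have $p_{1,2}=M(1,\pm\mathbf n)$. The $t$- and $u$-channel propagators carry the same momentum $k=(p_1-p_2)/2$, with $k^2=-M^2$. The chiral vertices remove the mass term from the numerator. Up to a phase,

$$
\mathcal M=\frac{Y_f^2a_f}{2M^2}\,\epsilon_{1\mu}k_\nu\epsilon_{2\lambda}\,\bar u\,(\gamma^\mu\gamma^\nu\gamma^\lambda+\gamma^\lambda\gamma^\nu\gamma^\mu)P_+v
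=\frac{Y_f^2a_f}{M^2}\big[(\epsilon_1\!\cdot k)\,\epsilon_2+(\epsilon_2\!\cdot k)\,\epsilon_1\big]\cdot J .
$$

Here $P_+$ is the chiral projector, $J^\mu=\bar u\gamma^\mu P_+v$, and we used $k\cdot J=0$.

Only the four polarization pairs with one vector along $\mathbf n$ and one transverse contribute. For a transverse unit vector, the spin sum of $|\epsilon\cdot J|^2$ is $4M^2$. Averaging over the nine initial states gives $\overline{|\mathcal M|^2}=16Y_f^4a_f^2/9$. Equation (4) follows from $\sigma v=\overline{|\mathcal M|^2}/(32\pi M^2)$.

### 3. Proof of the bound

Let $q=2P_f$. It is positive and continuous, and $\int_0^Lq=1$. Define

$$
\hat m^2=\min_{u(0)=0}\frac{\int_0^Lq\,u'^2}{\int_0^Lq\,u^2},\qquad
\lambda=\min_{\phi(0)=0}\frac{\int_0^L\phi'^2}{\int_0^Lq\,\phi^2}.\tag{A3}
$$

Since $f_0^2\le P_f$, the variational principle for the odd modes of Eq. (A1) gives $m_1\le\hat m$. The key step is the inequality

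$$
\lambda\ge\frac\pi2\,\hat m .\tag{A4}
$$

To prove it, choose units with $\hat m=1$ and set $Q=\lambda q$. The two minimizers satisfy

$$
-(Qu')'=Qu,\qquad-\phi''=Q\phi,\qquad u'(L)=\phi'(L)=0 .
$$

As ground states they can be taken positive on $(0,L]$. Integrating the equations from $y$ to $L$ then shows that $u'$ and $\phi'$ are positive on $[0,L)$.

Introduce the usual Riccati variables $V=\phi'/\phi$ and $Z=Qu'/u$. They are positive on $(0,L)$ and obey

$$
V'=-Q-V^2,\qquad Z'=-Q-Z^2/Q .
$$

For the combination $X=V^2/Z$ these equations give

$$
-\frac{X'}{Q}=\frac{2V}{Z}-\frac{V^2}{Z^2}+\frac{2V^3}{ZQ}-\frac{V^2}{Q^2}
=1+X^2-\Big(1-\frac VZ\Big)^2-\Big(X-\frac VQ\Big)^2 .\tag{A5}
$$

Hence $-(\arctan X)'\le Q$.

As $y\to0$ we have $V\sim1/y$ and $Z\sim Q(0)/y$, so $X\to\infty$. As $y\to L$, both $V$ and $Z$ behave as $Q(L)(L-y)$, so $X\to0$. Integrating over the interval,

$$
\frac\pi2\le\int_0^LQ\,dy=\lambda ,\tag{A6}
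$$

which is Eq. (A4).

The KK photon wave function is odd, so it is an admissible trial function for $\lambda$. Multiplying Eq. (2) by $\chi$ and integrating gives $\int_0^L\chi'^2=g_5^2M^2/2$, whatever $\rho$ is. Therefore

$$
\langle\chi^2\rangle_f=\int_0^Lq\chi^2\le\frac{g_5^2M^2}{2\lambda}\le\frac{g_5^2M^2}{\pi m_1}.\tag{A7}
$$

Finally, $m_n\ge m_1$ and Eq. (A2) imply

$$
a_f\le\frac{2M^2}{M^2+m_1^2}\,\langle\chi^2\rangle_f .\tag{A8}
$$

Equations (A7) and (A8) together give Eq. (5). The constants do not depend on the profiles, so the bound survives the delta-function limit.

To see that it is sharp, fix $x\ge1$. Take flat fermions with $\rho_f=0$, and let $\rho=x^2-1+r_0\delta(y)$. Then $\chi$ and $u_1$ are both proportional to $\sin(\pi y/2L)$, and $m_1=\pi/2L=xM$. Only $n=1$ contributes to $a_f$. Moreover $\langle\chi^2\rangle_f=g_5^2M^2/(2m_1^2L)=g_5^2M^2/(\pi m_1)$. Both (A7) and (A8) are thus equalities.

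### 4. Explicit solution

For the profile (10), $\chi=\mathcal N\sin My$. The boundary term imposes $\chi'(L^-)=rM^2\chi(L)$, which is $\cot\theta=rM$ with $0<\theta\le\pi/2$. Equations (2) and (3) give

$$
\mathcal N^2=\frac{g_5^2M}{\theta+\sin\theta\cos\theta},\qquad g_5^2M=g'^2\,(2\theta+2\cot\theta+r_0M).\tag{A9}
$$

If $r_0=0$, then for any fermion profile with $m_1\ge M$, Eq. (A8) gives

$$
a_f\le\max\chi^2=\mathcal N^2\sin^2\theta=2g'^2\,\frac{\theta\sin^2\theta+\sin\theta\cos\theta}{\theta+\sin\theta\cos\theta}\le2g'^2 .
$$

To sum the tower, write $a_f=\langle\chi U\rangle_f$ with

$$
U=\sum_n\frac{2M^2\langle\chi u_n\rangle_f}{M^2+m_n^2}\,u_n .
$$

For flat leptons, Eq. (A1) implies $-U''+M^2U=2M^2\chi$ with $U'(\pm L)=0$. The solution is

$$
U=\mathcal N\Big(\sin My-\frac{\cos\theta}{\cosh\theta}\,\sinh My\Big).
$$

It follows that

$$
a_\ell=\frac1L\int_0^L\chi U\,dy=\frac{\mathcal N^2}{2\theta}\big(\theta-\sin2\theta+\cos^2\theta\tanh\theta\big),
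$$

which is Eq. (11).

### 5. Contact interactions

Let $\varphi_f=\sum_{n\ge1}\langle\chi_n\rangle_f\,\chi_n/M_n^2$. Completeness of the gauge modes, with the zero mode subtracted, gives

$$
-\varphi_f''=g_5^2(P_f-P_B),\qquad\varphi_f'(\pm L)=0 .
$$

Hence $\varphi_f'=g_5^2(T_f-T_B)/2$ for $y>0$.

Equation (2) also gives $\int_{-L}^L\chi_m'\chi_n'=g_5^2M_n^2\delta_{mn}$, so that $g_5^2C_{ff'}=\int_{-L}^L\varphi_f'\varphi_{f'}'\,dy$. The integrand is even, and Eq. (16) follows.

As a check, take $\rho=0$ and fermions confined to $y=0$. Equation (16) gives $C=\pi^2g'^2R^2/12$, equal to the direct sum $\sum_n2g'^2/(2n/R)^2$.
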